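\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage[margin=0.85in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}

\makeatletter
\def\thm@space@setup{\thm@preskip=\parskip \thm@postskip=0pt}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}

\title{Maximal Cohen-Macaulay modules over conic intersections\\ and the representation type of non-reduced schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

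\begin{abstract}
\noindent Let $X$ be a zero-dimensional subscheme of $\PP^n$ over an algebraically closed field of any characteristic, with homogeneous coordinate ring $R$. We show that the classification of graded MCM modules over $R$ is tame if $X$ has degree at most four and no point of length greater than two, and is wild otherwise. We list the indecomposables over $R$ and over its completion for every tame intersection of two conics and every tame non-reduced binary quartic. This extends G\'elinas' classification for four general points in the plane. We also prove Drozd's conjecture that a Cohen-Macaulay singularity whose singular locus has dimension at least two is wild. Together with a theorem of Faenzi and Pons-Llopis, these results decide which arithmetically Cohen-Macaulay schemes are wild in characteristic different from $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

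Maximal Cohen-Macaulay (MCM) modules can be listed over very few rings, and the known lists tend to come from problems of linear algebra. For the coordinate ring of four general points in $\PP^2$, in characteristic different from $2$, G\'elinas \cite{G1} obtained such a list from the Four Subspace problem. Four general points form a transverse intersection of two conics. One may ask what happens when the conics are tangent, and more generally which finite schemes admit a classification at all. We answer both questions.

Let $k$ be an algebraically closed field of arbitrary characteristic. We write $R=k[X]$ for the homogeneous coordinate ring of a closed subscheme $X\subset\PP^n_k$, and $\widehat R$ for its completion at the irrelevant ideal. The term tame includes finite and discrete type.

\begin{thm}\label{type}
Let $X\subset\PP^n$ be zero-dimensional. If $X$ has degree at most $4$ and length at most $2$ at each point, then $R$ is tame. In every other case $R$ and $\widehat R$ are wild.
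\end{thm}

Thus an intersection of two conics is tame when its intersection multiplicities are $(1,1,1,1)$, $(2,1,1)$ or $(2,2)$, and wild when they are $(3,1)$ or $(4)$. In the tame cases we construct modules $M(\Gamma,N)$ from a labelled path or cycle $\Gamma$, called a primitive diagram, and a module $N$ over an algebra $B_\Gamma$.

\begin{thm}\label{main}
Let $X$ have degree $4$ and length at most $2$ at each point. Assume that $X$ is an intersection of two conics in $\PP^2$, or spans $\PP^3$, or is a non-reduced subscheme of $\PP^1$. Then the indecomposable graded MCM $R$-modules are the non-zero modules $M(\Gamma,N)$ of section \ref{list}, together with the shifts of $R$ when $X$ is a conic intersection. No module is repeated. The parameters are as follows, where $q$ is a fixed quadratic polynomial with distinct non-zero roots.
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Primitive diagram $\Gamma$ & $B_\Gamma$ & Indecomposable $B_\Gamma$-modules $N$\\
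\hline
path with no special end & $k$ & one\\
path with one special end & $k[s]/(q(s))$ & two\\
path with two special ends & $k\langle s,s'\rangle/(q(s),q(s'))$ & certain four subspace configurations\\
cycle & $k[\theta,\theta^{-1}]$ & invertible Jordan blocks\\
\hline
\end{tabular}
\end{center}
The indecomposable MCM $\widehat R$-modules are classified in the same way by the ungraded versions of these diagrams.
\end{thm}

Four general points are the case $(1,1,1,1)$, now with no condition on the characteristic. For any other tame non-reduced $X$, the indecomposables form a sublist of the list for a binary quartic, cut out by an explicit condition (section \ref{tameness}). We also find the Ulrich modules over the tame conic intersections, and show that all MCM modules over the completion are gradable only in the transverse case.

In positive dimension non-reduced schemes are never tame. This follows from a more general statement, whose local case was conjectured by Drozd \cite[Conj. 14.1(3)]{Dr2}.

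\begin{thm}\label{singular}
Let $R$ be a Cohen-Macaulay $k$-algebra which is either standard graded or complete local with residue field $k$. If the singular locus of ${\rm Spec}\,R$ has dimension at least $2$, then $R$ is wild.
\end{thm}

A Cohen-Macaulay ring which is not reduced is singular along a whole component. Faenzi and Pons-Llopis \cite{FP} classified the reduced arithmetically Cohen-Macaulay (ACM) schemes of positive dimension which are not wild. Theorems \ref{type} and \ref{singular} remove both of their hypotheses.

\begin{cor}\label{all}
Assume that ${\rm char}\,k\neq2$. A non-empty, non-degenerate ACM subscheme of $\PP^n$ is wild unless it is one of the following, none of which is wild:
\begin{enumerate}[i.]
\item a zero-dimensional scheme of degree at most $4$ with length at most $2$ at each point;
\item a reduced scheme from the list in \cite{FP}: a linear space, a quadric of corank at most one, a chain or cycle of rational curves, a smooth elliptic curve, a smooth rational surface scroll of degree $3$ or $4$, or the Veronese surface in $\PP^5$.
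\end{enumerate}
\end{cor}

Let us describe the closest earlier work. Drozd and Greuel \cite{DG} determined the tame reduced curve singularities. The graded modules over four distinct points of $\PP^1$ or four general points of $\PP^2$ are studied in \cite{G1}, \cite{G2}, and rings of multiplicity at most three of finite, bounded or countable type in \cite{EH}, \cite{LW}, \cite{St}. The tilting theory of \cite{BIY} applies to non-reduced Gorenstein rings, but concerns the modules which are locally free on the punctured spectrum.

Burban and Gnedin \cite{BG} proved that the completions of the conic intersections of types $(2,1,1)$ and $(2,2)$ are tame, and listed the indecomposables for $(2,2)$. Our treatment of conic intersections follows their method and adds the grading. The completions of the two quartics in Theorem \ref{main} were shown to be tame by Burban and Drozd \cite{BD} under restrictions on the characteristic, and \cite{BG} records the explicit description of their matrix factorizations as open. We obtain it from a different reduction, to four submodules along four lines. Sufficient conditions for wildness of graded rings are given in \cite{DT} and \cite{FP}, the latter including some non-reduced cases. Building wild families from extensions is a standard idea, used for instance in \cite{FP}. The new point in Theorem \ref{singular} is to take the extension classes in a high power of the maximal ideal.

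The paper is organized as follows. Section 2 fixes definitions and recalls the problem of linear algebra that we use. The modules are constructed in section 3. Theorem \ref{main} and the tame half of Theorem \ref{type} are proved in section 4, and the wildness results in section 5.

\section{Background}

Modules are finitely generated, and morphisms of graded modules have degree zero. The categories of MCM modules over $R$ (graded) and over $\widehat R$ are Krull-Schmidt. Completion preserves indecomposability, and two graded indecomposables with isomorphic completions differ by a degree shift \cite{AR}.

Let $\Sigma=k\langle\sigma_2,\sigma_3\rangle$ be the free algebra on two generators. We call $R$ \emph{wild} if there is a finitely generated graded $R$-$\Sigma$-bimodule $\mathcal M$, with $\Sigma$-free homogeneous components, such that for all finite-dimensional $\Sigma$-modules $U$ the module $\mathcal M\otimes_\Sigma U$ is MCM, is indecomposable when $U$ is, and determines $U$ up to isomorphism. For a complete local ring we drop the grading and ask that $\mathcal M$ be flat over $\Sigma$. In the graded case the modules $\mathcal M\otimes_\Sigma U$ have proportional Hilbert functions, so none is a proper shift of another. Hence $\widehat R$ is wild whenever $R$ is.

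Now let $X$ be zero-dimensional, and choose a regular element $z\in R_1$. Put $A=R/(z-1)=\Gamma(X,\mathcal O_X)$ and let $H\subset A$ be the image of $R_1$. Then $H$ generates $A$, and
\[
R=\bigoplus_{i\geq0}H^iz^i\subset A[z],\qquad R[z^{-1}]=A[z^{\pm1}].
\]
A graded module $M$ is MCM exactly when it is free over $k[z]$. It is then a submodule of $M[z^{-1}]=W[z^{\pm1}]$ for a finite-dimensional $A$-module $W$, and morphisms are the $A$-linear maps $W\to W'$ that carry $M$ into $M'$. The $R$-module structures on the graded free $k[z]$-module with Hilbert function $h$ form an affine variety ${\rm Rep}_h(R)$. We call $R$ \emph{tame} if for each $h$ some constructible subset of ${\rm Rep}_h(R)$ of dimension at most one meets every isomorphism class of indecomposables.

\begin{lem}\label{full}
A full additive functor between Krull-Schmidt categories which kills no non-zero object preserves indecomposability and reflects isomorphism of objects.
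\end{lem}
\begin{proof}
Call the functor $\Phi$. If $Y$ is indecomposable, then $\End(\Phi Y)$ is a non-zero quotient of the local ring $\End(Y)$. If $Y'$ is also indecomposable and $\Phi Y\cong\Phi Y'$, lift a pair of inverse isomorphisms. The two composites of the lifts lie outside the maximal ideals, so they are invertible.
\end{proof}

\subsection{Pairs of flags}

Fix $\rho\in k\setminus\{0,1\}$ and put $q(s)=(s-1)(s-\rho)$. A \emph{flag datum} consists of a set $D$ of degrees, two totally ordered sets of labels $C_i^+$, $C_i^-$ for each $i\in D$, and an involution $c\mapsto\bar c$ on each of $\coprod_iC_i^+$ and $\coprod_iC_i^-$. Every fixed label is declared to be either \emph{terminal} or \emph{special}.

\begin{defn}
A \emph{representation} is a finite-dimensional space $V=\bigoplus_{i\in D}V_i$ with the following structure.
\begin{enumerate}[i.]
\item For each $i$ and each sign, an increasing family of subspaces $V_{\leq c}\subseteq V_i$, $c\in C_i^\pm$, such that the dimensions of the subquotients $V(c)=V_{\leq c}/\sum_{c'<c}V_{\leq c'}$ add up to $\dim V_i$.
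\item For $c\neq\bar c$, mutually inverse isomorphisms $\iota:V(c)\cong V(\bar c)$.
\item For $c$ special, an operator $s$ on $V(c)$ with $q(s)=0$.
\end{enumerate}
Morphisms are the linear maps preserving this structure. A \emph{half-representation} is defined likewise, using one sign only.
\end{defn}

A \emph{diagram} is a finite connected graph $\Gamma$ of the following kind. Each vertex $j$ has a degree $i(j)\in D$ and two slots, one of each sign, labelled by elements of $C^\pm_{i(j)}$. An edge joins two distinct slots with non-terminal labels $c$ and $\bar c$, and a slot lies on at most one edge. A slot on no edge is an \emph{end}, and its label must be terminal or special. Thus $\Gamma$ is a path or a cycle.

The \emph{itinerary} of a slot is the following sequence of labels. Record the label of the slot, and stop if it is terminal. Otherwise cross the edge, or stay at the same vertex if the slot is a special end. Then repeat with the slot of opposite sign at the vertex reached. We call $\Gamma$ \emph{primitive} if no two vertices have the same pair of itineraries.

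Let $\Gamma$ be primitive, and let an edge with special label join $j$ and $j'$. The other slots of $j$ and $j'$ have different itineraries, since otherwise both pairs of itineraries would agree. We orient the edge $j\to j'$ if the itinerary at $j$ is the lexicographically smaller one.

Let $B_\Gamma$ be as in Theorem \ref{main}, with one generator attached to each special end of a path, and with $\theta$ attached to one chosen edge of a cycle. For a finite-dimensional $B_\Gamma$-module $N$ put
\[
V(\Gamma,N)=\bigoplus_jv_j\otimes N,\qquad \deg v_j=i(j).
\]
For each sign, $V(c)$ is the sum of the spaces $v_j\otimes N$ whose slot has label $c$, and $V_{\leq c}=\bigoplus_{c'\leq c}V(c')$. An edge from $j$ to $j'$ gives the map $v_j\otimes n\mapsto v_{j'}\otimes n$, with $n$ replaced by $\theta n$ on the chosen edge of a cycle. On an edge with $c\neq\bar c$ this map is $\iota$. On a special edge $j\to j'$ it is the restriction of $s$ to $v_j\otimes N$, and $q(s)=0$ then determines $s$ on $v_{j'}\otimes N$. At a special end, $s$ acts by the corresponding generator of $B_\Gamma$.

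\begin{thm}[Crawley-Boevey \cite{CB}, see also Bondarenko \cite{Bo}]\label{clans}
Let $\Gamma$ run over the isomorphism classes of primitive diagrams, and $N$ over those of finite-dimensional indecomposable $B_\Gamma$-modules. Then $V(\Gamma,N)$ runs once through the isomorphism classes of indecomposable representations.
\end{thm}

We indicate how this form of the theorem is read from the classification of modules over clannish algebras in \cite[Main Theorem]{BC}. A representation involves finitely many labels, so we may assume the datum finite. Take a quiver with a vertex for each $V_i$, each $V_{\leq c}$ and each $V(c)=V(\bar c)$. Its arrows are the successive inclusions $\alpha$ in each flag, ending at $V_i$, the projections $\pi_c:V_{\leq c}\to V(c)$, and the special loops $s$. With the relations $\pi_c\alpha=0$ and $q(s)=0$ this defines a clannish algebra. Representations are the modules for which the sequences $0\to V_{<c}\to V_{\leq c}\to V(c)\to0$ are exact and the arrows into $V_i$ are bijective.

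A string or band module has these properties exactly when its word is made of special letters and of blocks $\pi_c\alpha^{-1}\cdots\alpha^{-1}\alpha\cdots\alpha\pi_{c'}^{-1}$ passing through some $V_i$, and stops only at terminal labels. Each block gives a vertex of a diagram. Dividing the word by its symmetries gives a primitive diagram, and the four rows of the table in Theorem \ref{main} correspond to asymmetric strings, symmetric strings, symmetric bands and asymmetric bands. The order on words used in \cite{BC} to orient special letters becomes the lexicographic order on itineraries.

A module over $k\langle s,s'\rangle/(q(s),q(s'))$ is determined by its four eigenspaces. By the solution of the Four Subspace problem \cite{Na}, \cite{GP}, its indecomposables of any given dimension form at most one family with one parameter, up to finitely many exceptions. The same is therefore true for every $B_\Gamma$.

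\section{List of indecomposable MCM modules}\label{list}

We treat graded $R$-modules and $\widehat R$-modules together. In the graded case everything is homogeneous and $D=\Z$. In the complete case each ring is to be replaced by its completion and $D=0$, with one exception noted below. We use three ordered sets of labels, taking one copy for each $i\in D$:
\[
\begin{array}{lll}
(\mathsf N)& *<p,&\\[2pt]
(\mathsf D)& f_1<f_2<\cdots<o<\cdots<e_2<e_1<p,&\quad\overline{(e_m,i)}=(f_m,i+1-m),\\[2pt]
(\mathsf L)& \infty<\cdots<a_2<a_1<*<b_1<b_2<\cdots,&\quad\overline{(a_m,i)}=(b_m,i-m).
\end{array}
\]
The label $*$ is special, and $o$, $p$, $\infty$ are terminal. We write $V(e_m)$ for the sum of the spaces $V(e_m,i)$ over all degrees, and similarly for the other labels.

\subsection{Conic intersections}\label{conics}

Let $X$ have degree $4$ and length at most $2$ at each point. Then $A=A^+\times A^-$, where each factor is $k[t]/(q(t))$ (two simple points) or $k[t]/(t^2)$ (a double point). Put
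\[
R'=k\oplus Az\oplus Az^2\oplus\cdots,\qquad R^\pm=k\oplus A^\pm z\oplus A^\pm z^2\oplus\cdots,
\]
so that $R'\subset R^+\times R^-$. With $u=tz$, the ring $R^\pm$ is $k[z,u]/((u-z)(u-\rho z))$ or $k[z,u]/(u^2)$. If $X$ spans $\PP^3$ then $R=R'$. If $X$ is a conic intersection then $R$ has Hilbert function $1,3,4,4,\dots$, so $R'/R$ is one-dimensional and lies in degree one.

Take $C^\pm$ to be $(\mathsf N)$ for two simple points and $(\mathsf D)$ for a double point, in both cases with a new smallest terminal label $0$. Given $V=V(\Gamma,N)$, define for each sign the $R^\pm$-module
\[
M^\pm=\big(R^\pm\otimes V(p)\big)\oplus\bigoplus_{c\neq0,p}k[z]\otimes V(c),\qquad
u=\begin{cases}zs&\text{on }V(*),\\ z^m\iota&\text{on }V(e_m),\\ 0&\text{on }V(f_m)\text{ and }V(o).\end{cases}
\]
Let $v\mapsto v^\pm$ be the evident map $V\to M^\pm$, which is zero on $V(0)$. We define
\[
M(\Gamma,N)=\sum_{v\in V}R'\cdot(v^+,v^-)\ \subseteq\ M^+\oplus M^-.
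\]
This is zero only when $\Gamma$ is a single vertex with labels $0,0$.

\begin{thm}\label{conicthm}
The non-zero modules $M(\Gamma,N)$ list the indecomposable MCM $R'$-modules without repetition. If $X$ is a conic intersection, they list the non-free indecomposable MCM $R$-modules without repetition.
\end{thm}

For four simple points, all vertices of a diagram have the same degree and there is no primitive cycle. The only continuous families come from a single vertex with two special ends, in agreement with the single pencil found in \cite{G1}. A double point allows edges between different degrees, and then primitive cycles appear.

\subsection{Binary quartics}\label{quartics}

Let $S=k[x,y]$ and $R=S/(g)$, where $g=\ell_1\ell_2\ell_3\ell_4$ is a product of linear forms with no triple factor.

\begin{defn}
A \emph{quadruple} is a free $S$-module $E$ with saturated submodules $L_j\subseteq E/\ell_jE$ for $j=1,\dots,4$, such that $L_j+L_{j'}$ has finite colength whenever $j\neq j'$ and $\ell_j=\ell_{j'}$. Here saturated means that the quotient is torsion-free over $S/(\ell_j)$.
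\end{defn}

Write $E[J]=\{v\in E: v\bmod\ell_j\in L_j\text{ for all }j\in J\}$. After a change of coordinates there are three cases, and we attach to a quadruple the module $G/F$ given by
\begin{equation}\label{FG}
\begin{array}{lll}
(\ell_j)=(y,y,x,x):& F=E[1,3],& G=(xy)^{-1}E[2,4],\\[2pt]
(\ell_j)=(y,y,x,x-y):& F=E[1,3,4],& G=y^{-1}E[2],\\[2pt]
g\text{ reduced}:& F=E[1,2,3,4],& G=E.
\end{array}
\end{equation}
We shall see that $F\subseteq G$ is a matrix factorization of $g$.

Let $V=V(\Gamma,N)$, and fix a sign whose labels are $(\mathsf L)$. For a variable $w$ of degree one, define two submodules of $k[w]\otimes V$ by
\begin{equation}\label{lattices}
\begin{aligned}
\Lambda_1&=k[w]\cdot\Big(V(\infty)\oplus\bigoplus_mV(a_m)\oplus\ker(s-1)\Big),\\
\Lambda_2&=k[w]\cdot\Big(V(\infty)\oplus\bigoplus_m(1+w^m\iota)V(a_m)\oplus\ker(s-\rho)\Big),
\end{aligned}
\end{equation}
where the kernels are taken in $V(*)$.

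\underline{Case $g=x^2y^2$}: Take $C^+$ and $C^-$ to be $(\mathsf L)$, and put $E=S\otimes V$. Let $L_1,L_2$ be the modules \eqref{lattices} for the sign $+$ with $w=x$, and let $L_3,L_4$ be those for the sign $-$ with $w=y$.

\underline{Case $g=y^2x(x-y)$}: Take $C^+$ to be $(\mathsf L)$, and let $C_i^-$ consist of one special label. In the complete case we use $D=\Z/2$, with $k[[w]]$ graded by parity. The sign $-$ gives an operator $s$ on all of $V$. Choose a homogeneous basis of eigenvectors $v$. Put $\alpha(v)=1$ if the eigenvalue is $1$ and $\alpha(v)=0$ otherwise, and define $\beta(v)\in\{0,1\}$ by $\alpha(v)+\beta(v)\equiv\deg v \pmod 2$.

Let $E$ be free on elements $\tilde v$, of degree $(\deg v+\alpha(v)+\beta(v))/2$ in the graded case. Let $L_3$ be spanned by the $\tilde v$ with $\alpha(v)=1$, and $L_4$ by those with $\beta(v)=1$. Embed $E/yE$ in $k[w]\otimes V$ by
\begin{equation}\label{embed}
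x=w^2,\qquad\tilde v=w^{\alpha(v)+\beta(v)}v,
\end{equation}
and let $L_1,L_2$ be its intersections with $\Lambda_1,\Lambda_2$.

In both cases we set $M(\Gamma,N)=G/F$.

\begin{thm}\label{quarticthm}
For $g=x^2y^2$ and $g=y^2x(x-y)$, the non-zero modules $M(\Gamma,N)$ list the indecomposable MCM modules without repetition. The module $M(\Gamma,N)$ is zero exactly when $\Gamma$ is a single vertex with two special ends, of even degree in the second case, and $N=k$ with $s=s'=1$.
\end{thm}

Theorems \ref{conicthm} and \ref{quarticthm} together make up Theorem \ref{main}.

\subsection{Ulrich modules and gradability}

An MCM module is Ulrich if its minimal number of generators equals its multiplicity. For a double point of $X$ and $m\geq1$, let $X_m$ be the module with $k[z]$-basis $e,f$ and $ue=z^mf$, $uf=0$.

\begin{cor}\label{ulrich}
Let $X$ be a tame conic intersection.
\begin{enumerate}[i.]
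\item Up to shift, the indecomposable graded Ulrich modules are the coordinate rings of the points of $X_{\rm red}$ and the modules $X_m$, $m\geq1$, at each double point.
\item Every MCM $\widehat R$-module is the completion of a graded module if and only if $X$ is reduced.
\end{enumerate}
\end{cor}

\section{Proof of the classification result}

\subsection{Lifting half-representations}

Every half-representation is a direct sum of \emph{elementary} ones. There is one of dimension one for each terminal label, there are two of dimension one for each special label, and there is one of dimension two for each pair $\{c,\bar c\}$. The morphisms between elementary half-representations are spanned by identities and by \emph{elementary maps}. Such a map sends one basis vector $v$ to a basis vector $v'$ of the same degree and strictly smaller label, and kills the other basis vector if there is one.

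So an additive functor to half-representations is full and dense as soon as the following hold: every object is a sum of objects with elementary image, all elementary half-representations occur, and all elementary maps lift.

\begin{lem}\label{liftND}
The functor $U\mapsto T=U/(z,u)U$ from MCM $R^\pm$-modules to half-representations of type $(\mathsf N)$ or $(\mathsf D)$, with the structure defined below, is full and dense.
\end{lem}
\begin{proof}
For $(\mathsf N)$, let $T_{\leq*}$ be the image of $\{v:uv\in zU\}$, with $s$ induced by $u/z$. The indecomposable MCM modules over a node are the ring and its two branches. These give the label $p$ and the label $*$ with $s=1$ or $s=\rho$. The elementary maps lift to the surjections from the ring to the branches.

For $(\mathsf D)$, let $T_{\leq f_m}$, $T_{\leq o}$ and $T_{\leq e_m}$ be the images of
\[
\{v:z^mv\in uU\},\qquad\ker u,\qquad\{v:uv\in z^mU\},
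\]
and let $\iota:T(e_m)\to T(f_m)$ be induced by $z^{-m}u$. The Smith normal form of $u:U/\ker u\to\ker u$ writes $U$ as a sum of shifts of $k[z]$ with $u=0$ and of the modules $X_m$, $m\geq0$, where $X_0=R^\pm$. On these one checks that $\iota$ is well defined. The module $k[z]$ gives the label $o$, the module $X_0$ gives $p$, and the basis $e,f$ of $X_m$ gives $e_m,f_m$ for $m\geq1$.

It remains to lift an elementary map $v\mapsto v'$ with target $U'$.
\begin{enumerate}[i.]
\item If $v=e\in X_m$ with $m\geq0$, then $uv'\in z^{m+1}U'$. Send $e\mapsto v'$ and $f\mapsto z^{-m}uv'\in zU'$.
\item If $v$ has label $o$, then $uv'=0$. Send $v\mapsto v'$.
\item If $v=f\in X_m$, then $v'=f'\in X_{m'}$ with $m'<m$. Send $f\mapsto f'$ and $e\mapsto z^{m-m'}e'$.\qedhere
\end{enumerate}
\end{proof}

Next let $O=k[w]$ if $D=\Z$, and $O=k[[w]]$ if $D=\Z/2$ or $D=0$. A \emph{triple} is a $D$-graded free $O$-module $L$ with two homogeneous saturated submodules $L_1,L_2$ whose sum has finite colength.

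\begin{lem}\label{liftL}
The functor $(L,L_1,L_2)\mapsto T=L/wL$ from triples to half-representations of type $(\mathsf L)$, with the structure defined below, is full and dense. The triple \eqref{lattices} is sent to $V$.
\end{lem}
\begin{proof}
We first find a normal form. The saturated submodule $L_1\cap L_2$ splits off as a sum of rank one triples with $L_1=L_2=L$, so assume that it is zero. Then $L_2\to L/L_1$ is injective with cokernel of finite length. By the Smith normal form there are a basis $(l_\nu)$ of $L_2$ and elements $b_\nu\in L$ giving a basis of $L/L_1$, such that $l_\nu\equiv w^{m_\nu}b_\nu \pmod{L_1}$. Take $b_\nu=l_\nu$ when $m_\nu=0$. For $m_\nu>0$ the elements $l_\nu-w^{m_\nu}b_\nu\in L_1$ are independent modulo $w$, because $L_2$ is saturated, so they extend to a basis of $L_1$. Hence every triple is a sum of shifts of
\[
(O,O,O),\quad(O,O,0),\quad(O,0,O),\quad Y_m=\big(Oa\oplus Ob,\ Oa,\ O(a+w^mb)\big)\quad(m\geq1).
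\]
Let $T_{\leq\infty}$, $T_{\leq a_m}$, $T_{\leq*}$ and $T_{\leq b_m}$ be the images of
\[
L_1\cap L_2,\qquad L_1\cap(L_2+w^mL),\qquad L_1+L_2,\qquad\{v:w^mv\in L_1+L_2\}.
\]
The space $T(*)$ is the direct sum of the images of $L_1$ and $L_2$, and $s$ acts on these by $1$ and $\rho$. Put $\iota(v)=v'$ when $v\in L_1$ and $v+w^mv'\in L_2$. The normal form shows that $\iota:T(a_m)\to T(b_m)$ is well defined. It also shows that the triples listed give exactly the elementary half-representations, and it proves the last assertion.

We lift an elementary map $v\mapsto v'$ with target $L'$.
\begin{enumerate}[i.]
\item If $v=b\in Y_m$, then $w^{m-1}v'=l_2-l_1$ with $l_j\in L_j'$. Send $b\mapsto v'$ and $a\mapsto wl_1$.
\item If $v$ has label $*$, then $v'$ is congruent modulo $w$ both to an element of $L_1'$ and to an element of $L_2'$. Send $v$ to the first if $L_1=L$, and to the second if $L_2=L$.
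\item If $v=a\in Y_m$ and $v'=a'\in Y_{m'}$ with $m'>m$, send $a\mapsto a'$ and $b\mapsto w^{m'-m}b'$. If $v'$ has label $\infty$, send $a\mapsto v'$ and $b\mapsto0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Reduction to pairs of flags}

\begin{proof}[Proof of Theorem \ref{conicthm}]
Let $\m'$ and $\m^\pm$ be the maximal ideals of $R'$ and $R^\pm$. Then $\m'=\m^+\times\m^-$ is an ideal of $R^+\times R^-$. Given an MCM $R'$-module $M$, let $M^\pm$ be its two projections inside $M[z^{-1}]$. These are MCM $R^\pm$-modules and $\m'M=\m^+M^+\oplus\m^-M^-$. Hence
\[
V=M/\m'M\ \subseteq\ T^+\oplus T^-,\qquad T^\pm=M^\pm/\m^\pm M^\pm,
\]
both projections $V\to T^\pm$ are onto, and $M$ is the preimage of $V$ in $M^+\oplus M^-$. Pull back to $V$ the structures of Lemma \ref{liftND}, and give the label $0$ to the kernel of each projection. This makes $V$ a representation in which the two subspaces labelled $0$ meet trivially.

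The functor $M\mapsto V$ kills no non-zero module. It is full: a morphism of representations induces morphisms on $T^\pm$, these lift to $M^\pm$ by Lemma \ref{liftND}, and the sum of the lifts respects the preimage of $V$.

Conversely, let $V$ be a representation whose two subspaces labelled $0$ meet trivially. Realize the two quotients $T^\pm$ by modules $M^\pm$, and let $M$ be the preimage of $V$ in $M^+\oplus M^-$. It is an $R'$-module, it maps onto $M^\pm$ by Nakayama's lemma, and its representation is $V$. For $V=V(\Gamma,N)$ this module is $M(\Gamma,N)$, and the condition on the label $0$ excludes only the vertex labelled $0,0$. The first assertion now follows from Lemma \ref{full} and Theorem \ref{clans}.

For the second we use Bass' rejection argument \cite{Ba}. Let $X$ be a conic intersection and let $\m$ be the maximal ideal of $R$. Since $R'/R$ lies in degree one, $R'\m\subseteq\m$. If an MCM $R$-module $M$ has no free summand, then $M^*=\Hom_R(M,\m)$ is an $R'$-module. So is $M\cong M^{**}$, where we use that $R$ is Gorenstein. Since $zR'\subset R$ and $z$ is regular on MCM modules, $R$-linear maps between MCM $R'$-modules are $R'$-linear. Finally, $R$ itself is not an $R'$-module.
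\end{proof}

\begin{proof}[Proof of Corollary \ref{ulrich}]
The multiplicity of $M$ is $\dim M/zM$. So $M$ is Ulrich exactly when $\m M=zM$, that is, when $M$ is stable under $H$ and hence under $A$. This means that $M=M^+\oplus M^-$ and $uM^\pm\subseteq zM^\pm$. Part i follows from the normal forms in Lemma \ref{liftND}.

If $X$ is reduced, any diagram can be placed in degree zero, so all modules are gradable. Otherwise let $A^+$ be a double point. Take the cycle with two vertices whose edge of sign $+$ is labelled $e_2,f_2$, and whose edge of sign $-$ is special or labelled $e_1,f_1$. It is primitive. Let $\dim N=1$. A grading on $M(\Gamma,N)$ would induce a grading on the two-dimensional representation $V$. The first edge would force $V$ to lie in two different degrees, with $V(f_2)$ as a homogeneous component. The second edge either forces $V$ to lie in one degree, or gives an operator of degree zero that does not preserve $V(f_2)$. Both are impossible.
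\end{proof}

We turn to quartics, and allow $g$ to be reduced in the next statement.

\begin{prop}\label{quadruples}
The formulas \eqref{FG} define an equivalence between quadruples and pairs of free $S$-modules $gG\subseteq F\subseteq G$. The functor $G/F$ gives a bijection from the indecomposable quadruples with $F\neq G$ to the indecomposable MCM $R$-modules.
\end{prop}
\begin{proof}
The module $E/E[J]$ embeds in the sum of the modules $(E/\ell_jE)/L_j$, so it has positive depth or is zero. Hence $E[J]$ has depth two and is free.

Conversely, given $F\subseteq G$, put $E=(F+\ell G)^{**}$, where $\ell$ is the product of the repeated linear factors of $g$, each taken once. This module is reflexive, hence free. Reflexive modules are determined by their localizations at primes of height one, and a saturated submodule of $E/\ell_jE$ is determined by its generic fibre. Away from $g$ we have $F=E=G$. So it is enough to define the $L_j$, and to compare the two constructions, after localizing at $(\ell_j)$.

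At a simple factor we have $E=G$. The modules $F$ with $\ell_jG\subseteq F\subseteq G$ correspond to the subspaces $L_j=F/\ell_jE$ of the fibre.

At a double factor $\ell_j=\ell_{j'}$, with $j<j'$, we have $E=F+\ell_jG$. The condition $\ell_j^2G\subseteq F\subseteq G$ gives $\ell_jE\subseteq F$ and $\ell_jE\subseteq\ell_jG$. So $L_j=F/\ell_jE$ and $L_{j'}=\ell_jG/\ell_jE$ are subspaces which span the fibre of $E$. Conversely, given two such subspaces, let $F$ and $\ell_jG$ be their preimages in $E$. Then $F+\ell_jG=E$, $F\subseteq E\subseteq G$ and $\ell_j^2G\subseteq\ell_jE\subseteq F$. These constructions are mutually inverse and functorial.

The functor $G/F$ is full and reaches every MCM module \cite{Ei}, and it kills just the pairs with $F=G$. Apply Lemma \ref{full} to the pairs having no summand of that form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quarticthm}]
In each case we construct a full and dense functor from quadruples to representations, which kills no non-zero object and sends the quadruple of section \ref{quartics} to $V(\Gamma,N)$. The theorem then follows from Lemma \ref{full}, Theorem \ref{clans} and Proposition \ref{quadruples}. The exceptional pair $(\Gamma,N)$ gives the rank one quadruple with $F=G$.

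\underline{Case $g=x^2y^2$}: Lemma \ref{liftL} applied to the triples $(E/yE,L_1,L_2)$ and $(E/xE,L_3,L_4)$ makes $V=E/(x,y)E$ a representation. A morphism of representations lifts to both triples, and the two lifts agree modulo $(x,y)$. Since $S/(xy)$ is the fibre product of $S/(y)$ and $S/(x)$ over $k$, they come from a single map of free $S$-modules. This proves fullness. Density follows from the construction in section \ref{quartics}.

\underline{Case $g=y^2x(x-y)$}: The data $(E,L_3,L_4)$ amount to the matrix factorization $E[3,4]\subseteq E$ of the node $\ell_3\ell_4$, which is a sum of factorizations of size one. So $E$ has a basis of elements $\tilde v$, each with a type $(\alpha,\beta)\in\{0,1\}^2$, such that $L_3$ is spanned by those with $\alpha=1$ and $L_4$ by those with $\beta=1$. Fix such a basis for every quadruple.

A map $E\to E'$ respects $L_3$ and $L_4$ exactly when each entry from type $(\alpha,\beta)$ to type $(\alpha',\beta')$ is divisible by $\ell_3^{\epsilon}\ell_4^{\epsilon'}$, where $\epsilon=\max(\alpha-\alpha',0)$ and $\epsilon'=\max(\beta-\beta',0)$. The reductions of these entries modulo $y$ are exactly the multiples of $x^{\epsilon+\epsilon'}$.

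Let $L$ be the free $O$-module on the elements $v=w^{-\alpha-\beta}\tilde v$, as in \eqref{embed}, where $x=w^2$ and the degrees in $E$ are doubled. Then $(E/yE)[x^{-1}]$ is the even part of $L[w^{-1}]$. Hence $L_1$ and $L_2$ correspond to homogeneous saturated submodules of $L$, and make $L$ a triple. Let $s$ act on $V=L/wL$ by $1$ where $\alpha=1$ and by $\rho$ where $\alpha=0$.

An entry $x^n$ from $\tilde v$ to $\tilde v'$ becomes the entry $w^{2n+\alpha'+\beta'-\alpha-\beta}$ from $v$ to $v'$. Inspection of the nine values of $(\alpha-\alpha',\beta-\beta')$ shows that
\[
n\geq\epsilon+\epsilon'\quad\Longleftrightarrow\quad 2n+\alpha'+\beta'-\alpha-\beta>0,\ \text{ or }\ n=0\text{ and }(\alpha,\beta)=(\alpha',\beta').
\]
In a given degree $\alpha$ determines $\beta$. Therefore the maps $L\to L'$ induced by morphisms of quadruples are exactly the morphisms of triples whose reduction modulo $w$ commutes with $s$. By Lemma \ref{liftL}, the functor sending a quadruple to $V$, with the flag of the triple for the sign $+$ and the operator $s$ for the sign $-$, is full. It is dense by the construction in section \ref{quartics}.
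\end{proof}

\subsection{Tameness}\label{tameness}

We prove the first half of Theorem \ref{type}. We use the fact that a construction by finitely many kernels, images and quotients of matrices is given by regular functions on each piece of a finite stratification. It therefore carries a constructible family of dimension at most one to another such family.

First let $X\subset\PP^1$ be defined by a quartic $g$ with no triple factor, and fix a Hilbert function $h$. Let $M=G/F$ be indecomposable with Hilbert function $h$, and let $E$ be its indecomposable quadruple. Then $G\to M$ is a minimal free cover, so $h$ bounds the rank of $G$ and the degrees of its generators. The inclusion $E\subseteq G$ bounds the degrees of the generators of $E$ from below. The determinant of $gG\subseteq E$ bounds their sum from above. So only finitely many graded free modules $E$ occur.

If $g$ is not reduced, this leaves finitely many possibilities for $\Gamma$ and $\dim N$, since the degrees at the two ends of an edge determine the index $m$ of its labels. The modules $N$ lie in finitely many families with at most one parameter, so $R$ is tame.

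If $g$ is reduced, shift so that all these $E$ are generated in degrees $\leq0$. A quadruple is a vector bundle on $\PP^1$ with a subspace in each of four fibres. It gives a module
\[
E_{-1}\rightrightarrows E_0\longrightarrow\big((E/\ell_jE)/L_j\big)_0\qquad(j=1,\dots,4)
\]
of bounded dimension over the squid algebra of type $(2,2,2,2)$, as in \cite{G2}. This functor is fully faithful, because the bundle is the cokernel of $E_{-1}\otimes\mathcal O(-1)\to E_0\otimes\mathcal O$ and the subspaces are the kernels of the four last maps. The squid algebra is tubular, hence tame by Ringel \cite[Ch. 5]{Ri}. So $R$ is tame.

Now let $X\subset\PP^n$ have degree at most $4$ and length at most $2$ at each point. Since $H$ generates $A$, a general $t\in H$ takes distinct values at distinct points and is non-constant on each double point. Thus $A=k[t]$. Multiply the minimal polynomial of $t$ by new distinct linear factors to reach degree four, and homogenize. We obtain a quartic $g$ with no triple factor, and a map
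\[
k[x,y]/(g)\longrightarrow R,\qquad x\mapsto tz,\quad y\mapsto z,
\]
which is onto after inverting $z$. Restriction identifies the MCM $R$-modules with the full subcategory of MCM modules $M$ over the quartic such that $A$ acts on $M[z^{-1}]$ and $Hz\cdot M\subseteq M$. The same holds over the completions. Both conditions are closed and invariant under isomorphism, so ${\rm Rep}_h(R)$ is a closed union of isomorphism classes in ${\rm Rep}_h(k[x,y]/(g))$. Hence $R$ is tame. If $X$ is not reduced, its indecomposables are the modules of Theorem \ref{quarticthm} that satisfy these two conditions.

\section{The wild cases}

\subsection{Zero-dimensional schemes}

The next two propositions complete the proof of Theorem \ref{type}. For $k[t]/(t^3)$, the wildness of long chains of submodules used in the first one is known \cite{Si}.

\begin{prop}
If $X$ has a point of length at least $3$, then $R$ is wild.
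\end{prop}
\begin{proof}
The algebra $A$ has a local quotient $B$ of length $3$. Choose ideals $0=J_0\subset J_1\subset J_2\subset J_3=B$ with $J_r=J_{r-1}\oplus k\varepsilon_r$. Let $U$ be a vector space with three flags $U^r_1\subseteq U^r_2\subseteq U^r_3\subseteq U^r_4=U$, for $r=1,2,3$. The subspaces
\[
W_{4(r-1)+j}=J_{r-1}\otimes U+\varepsilon_r\otimes U^r_j\qquad(1\leq r\leq3,\ 1\leq j\leq4)
\]
form a chain of $B$-submodules of $B\otimes U$. Put $W_i=0$ for $i\leq0$ and $W_i=B\otimes U$ for $i>12$. Then $M_U=\bigoplus_iW_iz^i$ is a graded MCM $R$-module.

A morphism $M_U\to M_{U'}$ is an element $\varphi\in B\otimes\Hom_k(U,U')$ preserving the chains. Let $\bar\varphi\in\Hom_k(U,U')$ be its residue. On $(J_r/J_{r-1})\otimes U$ the map $\varphi$ acts as $\bar\varphi$, so $\bar\varphi$ preserves all three flags. The assignment $\varphi\mapsto\bar\varphi$ respects composition, and an endomorphism with zero residue is nilpotent. Hence $M_U$ determines the triple of flags, and is indecomposable when the triple is.

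Triples of flags are the representations with injective maps of the star quiver with three arms of three vertices each, oriented towards the centre. This quiver is wild. A bimodule exhibiting its wildness has non-zero rank at the centre, and an indecomposable representation that is non-zero at the centre has injective maps. Applying the above formula for $W_i$ to this bimodule gives the required $\mathcal M$.
\end{proof}

\begin{prop}
If $X$ has degree $e\geq5$, then $R$ is wild.
\end{prop}
\begin{proof}
Consider the finite-dimensional algebra $A'$ whose modules are the linear maps $P\to W$ from a vector space to an $A$-module. The subspaces $P\subset A^{2n}$ of dimension $en$ form a Grassmannian of dimension $e^2n^2$. Their isomorphism classes as $A'$-modules are the orbits of ${\rm GL}_{2n}(A)$, which has dimension $4en^2$. These modules have dimension $3en$, so each has at most $3en$ indecomposable summands. If $A'$ were tame, a constructible subset of dimension at most $3en$ would meet all orbits. This would give $e^2n^2\leq4en^2+3en$, which fails for large $n$. By Drozd's theorem that a finite-dimensional algebra is tame or wild \cite{Dr1}, the algebra $A'$ is wild.

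Send $P\to W$ to the graded $R$-module $P\oplus Wz\oplus Wz^2\oplus\cdots$. This functor is exact, and it is fully faithful because $H$ generates $A$. Its value is MCM when $P\to W$ is injective, which holds for every indecomposable except the simple module $k\to0$. A bimodule exhibiting the wildness of $A'$ has rank at least two over $\Sigma$, so it never produces this simple module. Composing it with our functor proves the claim.
\end{proof}

\subsection{Singular loci of dimension at least two}

\begin{proof}[Proof of Theorem \ref{singular}]
Assume first that $R$ is complete, of dimension $d$. Choose a prime $\p$ such that $\dim R/\p\geq2$ and $R_\p$ is not regular. The module $M=syz^d_R(R/\p)$ is MCM and is not free at $\p$, so $\Ext^1_R(M,syz^1_RM)_\p\neq0$. Passing to summands, we find indecomposable MCM modules $M_1,M_2$ such that
\[
\mathcal E=\Ext^1_R(M_2,M_1)
\]
has Krull dimension at least $2$. If they are isomorphic we take $M_1=M_2$.

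\underline{Cocycles}: Let $(O,\n)$ be a power series subring over which $R$ is finite, so that MCM modules are free over $O$. Put $C_{ij}=\Hom_O(R,\Hom_O(M_j,M_i))$, and define
\[
\delta:\Hom_O(M_j,M_i)\to C_{ij},\qquad(\delta\varphi)(r)=r\varphi-\varphi r.
\]
The kernel of $\delta$ is $\Hom_R(M_j,M_i)$. Let $Z\subseteq C_{12}$ consist of the maps $\xi$ with $\xi(rr')=r\xi(r')+\xi(r)r'$. All extensions of $M_2$ by $M_1$ split over $O$, so $\mathcal E=Z/{\rm im}\,\delta$. By the Artin-Rees lemma there is a constant $c$ such that for all $n\geq c$ and all $i,j$,
\begin{align}
\delta\varphi\in\n^nC_{ij}\ &\Longrightarrow\ \varphi\in\Hom_R(M_j,M_i)+\n^{n-c}\Hom_O(M_j,M_i),\label{AR1}\\
Z\cap\n^nC_{12}\ &\subseteq\ \n^{n-c}Z.\label{AR2}
\end{align}

The rings $\End_R(M_i)$ are local with residue field $k$. Let $J_i$ be their radicals, and put
\[
\mathcal E_n=\n^n\mathcal E\big/\big(J_1\n^n\mathcal E+\n^n\mathcal EJ_2\big).
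\]
This is the top of $\n^n\mathcal E/\n^{n+1}\mathcal E$ as a module over the finite-dimensional local algebra $(\End_R(M_1)/\n)\otimes_k(\End_R(M_2)/\n)^{op}$, which does not depend on $n$. Since $\dim\mathcal E\geq2$, the dimension of $\n^n\mathcal E/\n^{n+1}\mathcal E$ tends to infinity with $n$, and so does that of $\mathcal E_n$. Fix $n>2c$ and cocycles $\xi_1,\xi_2,\xi_3\in\n^nZ$ whose classes in $\mathcal E_n$ are linearly independent.

\underline{The family}: For a $\Sigma$-module $U$ put $\xi=\xi_1\otimes1+\xi_2\otimes\sigma_2+\xi_3\otimes\sigma_3$ and
\[
Y_U=(M_1\otimes U)\oplus(M_2\otimes U),\qquad r\text{ acting by }\begin{bmatrix}r&\xi(r)\\0&r\end{bmatrix}.
\]
Then $Y_U=Y_\Sigma\otimes_\Sigma U$, the bimodule $Y_\Sigma$ is free over $\Sigma$, and $Y_U$ is MCM when $U$ is finite-dimensional.

Let $U,U'$ be finite-dimensional, with cocycles $\xi,\xi'$. An $O$-linear map $\varphi=(\varphi_{ij}):Y_U\to Y_{U'}$ is $R$-linear exactly when
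\begin{equation}\label{eqs}
\delta\varphi_{21}=0,\qquad\delta\varphi_{11}=-\xi'\varphi_{21},\qquad\delta\varphi_{22}=\varphi_{21}\xi,\qquad\delta\varphi_{12}=\varphi_{11}\xi-\xi'\varphi_{22}.
\end{equation}
Let $\varphi$ be $R$-linear. The right-hand sides have entries in $\n^nC_{ij}$. By \eqref{AR1} there are $R$-linear maps $\psi_{ij}:M_j\otimes U\to M_i\otimes U'$ with $\varphi_{ij}\equiv\psi_{ij}\pmod{\n^{n-c}}$, and we take $\psi_{21}=\varphi_{21}$. Let $\bar\psi_{ii}\in\Hom_k(U,U')$ be the residue of $\psi_{ii}$ modulo $J_i$. It depends only on $\varphi_{ii}$ modulo $\n$, since an endomorphism of $M_i$ with image in $\n M_i$ lies in $J_i$.

By the last equation of \eqref{eqs}, the cocycle $\psi_{11}\xi-\xi'\psi_{22}-\delta\varphi_{12}$ has entries in $\n^{2n-c}C_{12}$. By \eqref{AR2} its entries lie in $\n^{2n-2c}Z\subseteq\n^{n+1}Z$. So $\psi_{11}\xi$ and $\xi'\psi_{22}$ have the same class in $\mathcal E_n\otimes\Hom_k(U,U')$. Comparing the coefficients of $\xi_1,\xi_2,\xi_3$ shows that $\bar\psi_{11}=\bar\psi_{22}$, and that this map is $\Sigma$-linear. We denote it by $\bar\varphi$.

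If $M_1=M_2$, the second equation of \eqref{eqs} says that $\xi'\psi_{21}$ has class zero in $\mathcal E$. The coefficient of $\xi_1$ then shows that $\psi_{21}$ has zero residue. If $M_1\not\cong M_2$, every map between them lies in the radical. In both cases the matrix $\psi=(\psi_{ij})$ is upper triangular modulo the radical, with both diagonal entries equal to $\bar\varphi$, and $\psi\equiv\varphi\pmod\n$.

It follows that $\varphi\mapsto\bar\varphi$ respects sums, composition and identities. In particular $Y_U\cong Y_{U'}$ implies $U\cong U'$. If $\varphi$ is an endomorphism with $\bar\varphi=0$, then $\psi$ is nilpotent modulo the radical, so $\varphi$ is nilpotent modulo $\n$. If $\varphi$ is also idempotent, it is zero by Nakayama's lemma. Now let $U$ be indecomposable and let $\varphi$ be an idempotent endomorphism of $Y_U$. Then $\bar\varphi$ is $0$ or $1$, so $\varphi$ is $0$ or $1$. Thus $Y_U$ is indecomposable and $R$ is wild.

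\underline{The graded case}: Choose $\p$ homogeneous, $M_1$ and $M_2$ graded, and $O$ generated by linear forms. Run the argument for $\widehat R$. The space $\mathcal E_n$ is spanned by the classes of homogeneous cocycles in $\n^nZ$, and the number of degrees needed is at most the number of generators of $\mathcal E$. For large $n$ we can therefore choose $\xi_1,\xi_2,\xi_3$ homogeneous of the same degree. After a shift of $M_1$, the same formula defines a graded bimodule $Y_\Sigma$ over $R$. The graded modules $Y_U$ have the required properties because their completions do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Dimension zero is Theorem \ref{type}, and reduced schemes of positive dimension are covered by \cite{FP}. Let $X$ be a non-reduced ACM scheme of positive dimension. Since $R$ has no embedded primes, $R_\p$ is non-reduced for some minimal prime $\p$, and $\dim R/\p=\dim R\geq2$. Theorem \ref{singular} applies.
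\end{proof}

\end{document}
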